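\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Ground States of a Curl-Curl Problem by Direct Maximization]{Cylindrically Symmetric Ground States of a Nonlinear Curl-Curl Problem by Direct Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bartsch, Dohnal, Plum and Reichel on ground states of $\nabla\times\nabla\times U+V(x)U=\Gamma(x)|U|^{p-1}U$ in $\R^3$. Here $1<p<5$, the coefficients are cylindrically symmetric and periodic along the axis, $\essinf\Gamma>0$, and zero is not in the spectrum of the linear part. The solution is obtained by maximizing the quadratic form of the inverse linear operator over the unit ball of $L^{(p+1)/p}$. An orthogonality relation shows that it minimizes the energy on the Nehari-Pankov set. The proof needs no Palais-Smale sequences, no minimax or Ekeland principle, and no manifold structure or parametrization of the constraint.
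\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<5$ and $V,\Gamma\in L^\infty(\R^3)$ with $\essinf\Gamma>0$. This note is about real weak solutions of
\begin{equation}\label{eq}
\nabla\times\nabla\times U+V(x)U=\Gamma(x)|U|^{p-1}U\quad\mbox{ in }\R^3,
\end{equation}
that is, critical points of
$$
J[U]=\int_{\R^3}\frac12\bigl(|\nabla\times U|^2+V(x)|U|^2\bigr)-\frac{\Gamma(x)}{p+1}|U|^{p+1}\,dx
$$
on $X=H(\curl;\R^3)\cap L^{p+1}(\R^3)$. We call a vector field \emph{azimuthal} if it can be written as
\begin{equation}\label{azim}
U(x)=\frac{u(r,x_3)}{r}\begin{pmatrix}-x_2\\x_1\\0\end{pmatrix},\qquad r=\sqrt{x_1^2+x_2^2}.
\end{equation}
Following \cite{BDPR}, the suffix $G_1$ marks the subspace of azimuthal fields in a given function space. A \emph{ground state on $X_{G_1}$} is a solution with least energy $J$ among the nontrivial solutions in $X_{G_1}$.

\subsection{Variational approaches to the problem}

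Azzollini, Benci, D'Aprile and Fortunato \cite{ABDF} used the ansatz \eqref{azim} to remove the kernel of the curl operator. Even on azimuthal fields the quadratic part of $J$ may be negative on an infinite-dimensional subspace. Bartsch, Dohnal, Plum and Reichel \cite{BDPR} handled this by minimizing $J$ on the constraint set $N$ introduced by Pankov \cite{Pankov}. They show that $N$ is a $C^1$-manifold, estimate the full gradient of $J$ by its tangential part, produce a Palais-Smale sequence by Ekeland's principle, and apply concentration compactness.

Szulkin and Weth \cite{SW} avoid the smoothness of $N$. They maximize $J$ on half-spaces, prove that the maximum point is unique and depends continuously on the half-space, and apply Ekeland's principle to a reduced $C^1$-functional on a sphere. For curl-curl problems this method is used in \cite{BM} and, recently, in \cite{Bieg}.

The work closest to ours uses the dual method, in which the linear operator is inverted. It was applied to indefinite Schr\"odinger equations by Alama and Li \cite{AL}, to Helmholtz equations by Ev\'equoz and Weth \cite{EW}, and to Maxwell equations by Mandel \cite{M1,M2,M3}. In the periodic problems of \cite{EW,M1,M3} one passes to the limit in Palais-Smale sequences of a dual functional with mountain pass geometry. That primal and dual least energy \emph{solutions} correspond to each other is shown in \cite[Theorem~15]{M2}. The theorem below requires a comparison with all points of $N$.

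\subsection{Main result}

For $V=V(r,x_3)$ consider
$$
\cL=(\nabla\times\nabla\times)+V:\ H^2_{G_1}(\R^3)\subset L^2_{G_1}(\R^3)\to L^2_{G_1}(\R^3).
$$
As we check in Sections~\ref{S:var} and \ref{S:lin}, this operator is selfadjoint with form domain $H:=H^1_{G_1}(\R^3)=X_{G_1}$. Let $H^-\subset H$ be its negative spectral subspace, which may be $\{0\}$. The Nehari-Pankov set is
$$
N=\{U\in H\setminus\{0\}:\ J'[U]\Phi=0\mbox{ for all }\Phi\in\R U+H^-\}.
$$
We prove the following result, which is Theorem~3 of \cite{BDPR} in the numbering of the 2014 preprint.

\begin{theorem}[Focusing case]\label{main}
Let $1<p<5$, and let $V=V(r,x_3)$ and $\Gamma=\Gamma(r,x_3)$ be such that
\begin{itemize}
\item[(i)] $\essinf_{\R^3}\Gamma>0$,
\item[(ii)] $V$ and $\Gamma$ belong to $L^\infty(\R^3)$ and have period $1$ in $x_3$,
\item[(iii)] $0\notin\sigma(\cL)$.
\end{itemize}
Then there is a critical point $U\in X_{G_1}\setminus\{0\}$ of $J:X\to\R$ with $J[U]=\min_NJ$. In particular, $U$ is a ground state of \eqref{eq} on $X_{G_1}$.
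\end{theorem}

The radial and the defocusing case, which have short direct proofs in \cite{BDPR}, are not discussed here.

Our proof rests on one number $\mu$, the supremum of the quadratic form of $\cL^{-1}$ on a unit ball in $L^{(p+1)/p}$; see \eqref{mu}. Two short arguments replace the critical point theory.
\begin{itemize}
\item On $N$, an orthogonal decomposition bounds $J$ from below by an explicit function of $\mu$ (Lemma~\ref{lower}).
\item A nonzero weak limit of a maximizing sequence is a maximizer (Lemma~\ref{attained}). Since the dual variable is merely a Lebesgue function, it can be cut off sharply. Its norm then splits exactly, so neither pointwise convergence nor an approximate Euler-Lagrange equation is needed.
\end{itemize}
A rescaled maximizer gives a solution of \eqref{eq} that attains the lower bound. Both arguments use that the nonlinearity is a pure power; the methods of \cite{SW,M3} cover more general nonlinearities.

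The remaining ideas are known. Besides the dual method, we use a quotient which is the analogue of Ammann's functional for the Dirac operator \cite{Ammann}. Lemma~\ref{nonvanishing} is Lions' nonvanishing argument \cite{Lions}, combined with the count of rotated copies that is also used in \cite{BDPR}. Excluding a partial loss of mass by comparing two homogeneities goes back to Lieb \cite{Lieb} and Lions \cite{Lions}. Lemma~\ref{symmetry} contains the reduction of \cite{ABDF} and a case of Palais' principle \cite{Palais}. All of these steps are proved below. We take for granted only textbook facts, chiefly the spectral theorem and the embedding theorems of Sobolev and Rellich.

\subsection{Physical context}

For $p=3$, equation \eqref{eq} describes the profile of a monochromatic electric field in a Kerr medium when higher harmonics are neglected. Up to positive factors, $-V$ is the square of the refractive index and $\Gamma$ is the cubic susceptibility. The derivation, and sign-changing potentials that satisfy (iii), can be found in \cite{BDPR}.

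\subsection{Structure of the paper}

Section~\ref{S:var} reduces the problem to the space $H$. In Section~\ref{S:lin} we invert $\cL$ and define $\mu$. Theorem~\ref{main} is proved in Section~\ref{S:foc}. Its hypotheses are assumed throughout.

\section{Variational formulation of \eqref{eq}}\label{S:var}

We abbreviate
$$
q=p+1\in(2,6),\qquad s=\frac{p+1}{p}\in(1,2),
$$
so that $q$ and $s$ are conjugate exponents. For vector fields $f,g$ we write
$$
(f,g)=\int_{\R^3}\Gamma f\cdot g\,dx,\qquad \|f\|_t=\Bigl(\int_{\R^3}\Gamma|f|^t\,dx\Bigr)^{1/t}.
$$
By (i) and (ii), $\|\cdot\|_t$ is equivalent to the usual norm of $L^t=L^t(\R^3;\R^3)$. With
$$
b(U,\Phi)=\int_{\R^3}(\nabla\times U)\cdot(\nabla\times\Phi)+VU\cdot\Phi\,dx
$$
we have
\begin{equation}\label{J}
J[U]=\tfrac12b(U,U)-\tfrac1q\|U\|_q^q,\qquad J'[U]\Phi=b(U,\Phi)-(|U|^{p-1}U,\Phi).
\end{equation}

Let the compact group $G=\{M\in O(3):Me_3=e_3\}$ act on vector fields by
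$$
U_M(x)=(\det M)\,M^TU(Mx).
$$
Its fixed points are exactly the azimuthal fields. Indeed, invariance under the rotations in $G$ means that the components of $U$ in the cylindrical frame $e_r,e_\theta,e_3$ depend only on $(r,x_3)$. On such a field, a reflection in $G$ preserves the $e_\theta$-component and changes the sign of the other two.

\begin{lemma}\label{symmetry}\
\begin{itemize}
\item[(a)] Every $U\in L^2_{G_1}(\R^3)$ satisfies $\nabla\times\nabla\times U=-\Delta U$ in the sense of distributions. Moreover $X_{G_1}=H$, and $\|\nabla\times U\|_{L^2}=\|\nabla U\|_{L^2}$ for $U\in H$.
\item[(b)] If $U\in H$ and $J'[U]$ vanishes on $H$, then $J'[U]$ vanishes on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The action of $G$ commutes with the Fourier transform, so the real and imaginary parts of $\hat U$ are azimuthal. Hence $\xi\cdot\hat U(\xi)=0$, which gives $-\xi\times(\xi\times\hat U)=|\xi|^2\hat U$ and $|\xi\times\hat U|=|\xi||\hat U|$. The claims follow from Plancherel's theorem and the embedding $H^1(\R^3)\subset L^q$.

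(b) For $\Phi\in C_0^\infty(\R^3;\R^3)$, part (a) gives
$$
J'[U]\Phi=\int_{\R^3}-U\cdot\Delta\Phi+(V-\Gamma|U|^{p-1})U\cdot\Phi\,dx.
$$
A change of variables shows that $J'[U]\Phi_M=J'[U]\Phi$ for $M\in G$. The Haar average $\bar\Phi=\int_G\Phi_M\,dM$ is an azimuthal test function, so $J'[U]\Phi=J'[U]\bar\Phi=0$ by Fubini's theorem. Test functions are dense in $X$ by truncation and mollification.
\end{proof}

\section{The linear operator $\cL$ and its inverse}\label{S:lin}

The Laplacian commutes with the unitary action of $G$ on $L^2$. Therefore it restricts to a selfadjoint operator in $L^2_{G_1}(\R^3)$ with domain $H^2_{G_1}(\R^3)$ and form domain $H$. By Lemma~\ref{symmetry}(a), $\cL=-\Delta+V$ is a bounded symmetric perturbation of this restriction. So $\cL$ is selfadjoint, and its form is $b$ on $H$. The spectral projections for $(0,\infty)$ and $(-\infty,0)$ give a decomposition $H=H^+\oplus H^-$, which we write as $U=U^++U^-$.

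\begin{lemma}\label{linear}\
\begin{itemize}
\item[(a)] If $Z\in H$ and $b(Z,\Phi)=0$ for all $\Phi\in H^-$, then $b(Z,Z)\geq0$, with equality only for $Z=0$.
\item[(b)] For each $f\in L^s$ there is a unique $Kf\in H$ with
\begin{equation}\label{K}
b(Kf,\Phi)=(f,\Phi)\quad\mbox{ for all }\Phi\in H.
\end{equation}
The operator $K:L^s\to H$ is bounded, satisfies $(f,Kg)=(g,Kf)$, and commutes with translations by $\Z e_3$.
\item[(c)] If $f_k\rightharpoonup f$ in $L^s$, then $Kf_k\to Kf$ in $L^q(B)$ for every ball $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=\|V\|_{L^\infty}+1$. By (iii), the ratio $|\lambda|/(\lambda+m)$ is bounded above and bounded away from zero for $\lambda\in\sigma(\cL)$. By the spectral theorem the form of $|\cL|$,
$$
\langle U,\Phi\rangle=b(U^+,\Phi^+)-b(U^-,\Phi^-),
$$
is thus a scalar product on $H$ whose norm is equivalent to that given by the form of $\cL+m$, and hence to the $H^1$-norm. The spaces $H^\pm$ are orthogonal for it, and $b(U,\Phi)=\langle U^+-U^-,\Phi\rangle$.

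In (a), the choice $\Phi=Z^-$ yields $Z^-=0$, so $b(Z,Z)=\langle Z,Z\rangle$.

In (b), $\Phi\mapsto(f,\Phi)$ is a functional on $H$ of norm at most $C\|f\|_s$. If $W$ is its Riesz representative, then \eqref{K} is equivalent to $Kf=W^+-W^-$. Symmetry follows from $(f,Kg)=b(Kf,Kg)$. Translations by $\Z e_3$ preserve $H$, $b$ and $(\cdot,\cdot)$, so they commute with $K$ by uniqueness.

Part (c) is Rellich's theorem, since $Kf_k\rightharpoonup Kf$ in $H$ and $q<6$.
\end{proof}

Note that no symmetry is required of $f$. We now define
\begin{equation}\label{mu}
Q(f)=(f,Kf)=b(Kf,Kf),\qquad \mu=\sup\{Q(f):\|f\|_s\leq1\}.
\end{equation}
The number $\mu$ is finite because $K$ is bounded. To see that $\mu>0$, take an azimuthal test function $\Phi\neq0$ and put $\Psi(x)=\Phi(tx)$. For large $t$,
$$
b(\Psi,\Psi)\geq t^{-3}\bigl(t^2\|\nabla\Phi\|_{L^2}^2-\|V\|_{L^\infty}\|\Phi\|_{L^2}^2\bigr)>0.
$$
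Then $f=\Gamma^{-1}\cL\Psi\in L^s$ satisfies $Kf=\Psi$, so $Q(f)>0$. By homogeneity,
\begin{equation}\label{ineq}
Q(f)\leq\mu\|f\|_s^2\quad\mbox{ for all }f\in L^s.
\end{equation}

\section{Ground states in the focusing case}\label{S:foc}

We begin with the lower bound on $N$.

\begin{lemma}\label{lower}
Every $U\in N$ satisfies
$$
J[U]=\frac{p-1}{2(p+1)}\|U\|_q^q\quad\mbox{ and }\quad\|U\|_q\geq\mu^{-\frac1{p-1}}.
$$
\end{lemma}

\begin{proof}
The condition $J'[U]U=0$ reads $b(U,U)=\|U\|_q^q$, which gives the formula for $J[U]$. Put $f=|U|^{p-1}U$ and $Z=Kf-U$. By \eqref{J} and \eqref{K} we have $b(Z,\Phi)=-J'[U]\Phi$ for $\Phi\in H$. Thus $U\in N$ means that $Z$ is $b$-orthogonal to $U$ and to $H^-$. In particular $b(Z,Z)\geq0$ by Lemma~\ref{linear}(a). Since $\|f\|_s=\|U\|_q^p$,
\begin{equation}\label{pyth}
\|U\|_q^{p+1}\leq b(U,U)+b(Z,Z)=b(Kf,Kf)=Q(f)\leq\mu\|U\|_q^{2p}.
\end{equation}
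As $U\neq0$, the claim follows.
\end{proof}

Next we show that $\mu$ is attained. By a maximizing sequence we mean a sequence with $\|f_k\|_s\leq1$ and $Q(f_k)\to\mu$.

\begin{lemma}\label{nonvanishing}
There is a maximizing sequence that converges weakly in $L^s$ to some $f\neq0$.
\end{lemma}

\begin{proof}
Let $(f_k)_{k\in\N}$ be any maximizing sequence. The fields $U_k=Kf_k$ are bounded in $H$, and $\|U_k\|_q\geq Q(f_k)\to\mu>0$ by H\"older's inequality. Let $D$ range over the cubes $z+(0,1)^3$, $z\in\Z^3$. Sobolev's inequality on each cube gives
$$
\int_{\R^3}|U_k|^q\,dx=\sum_D\|U_k\|_{L^q(D)}^q\leq C\|U_k\|_{H^1}^2\sup_D\|U_k\|_{L^q(D)}^{q-2}.
$$
Hence there are $\delta>0$ and cubes $D_k$ with $\int_{D_k}|U_k|^q\,dx\geq\delta$ for large $k$.

Every copy of $D_k$ obtained by rotation about the $x_3$-axis carries the same integral. So the number of pairwise disjoint copies is bounded independently of $k$, and therefore the distance of $D_k$ from the axis is bounded. Translating $f_k$ by an element of $\Z e_3$ translates $U_k$ and changes neither $\|f_k\|_s$ nor $Q(f_k)$. We may thus assume that all $D_k$ lie in one ball $B$. Along a subsequence $f_k\rightharpoonup f$, and Lemma~\ref{linear}(c) gives $\int_B|Kf|^q\,dx\geq\delta$. Hence $f\neq0$.
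\end{proof}

\begin{lemma}\label{attained}
If a maximizing sequence converges weakly to $f\neq0$, then $\|f\|_s=1$ and $Q(f)=\mu$.
\end{lemma}

\begin{proof}
Let $(f_k)_{k\in\N}$ be the sequence and $\chi$ the indicator function of $B_R(0)$. Put $g_k=(1-\chi)f_k$ and $g=(1-\chi)f$, so that $g_k\rightharpoonup g$. By the symmetry of $K$ and Lemma~\ref{linear}(c),
$$
Q(f_k)-Q(g_k)=\bigl(\chi f_k,K(f_k+g_k)\bigr)\to\bigl(\chi f,K(f+g)\bigr)=Q(f)-Q(g).
$$
Since $\|g_k\|_s\leq1$ and $s<2$, and since $g_k$ and $\chi f_k$ live on disjoint sets,
$$
Q(g_k)\leq\mu\|g_k\|_s^2\leq\mu\|g_k\|_s^s\leq\mu-\mu\|\chi f_k\|_s^s.
$$
Together with $Q(f_k)\to\mu$ and the weak lower semicontinuity of the norm, this yields
$$
Q(f)-Q(g)\geq\mu\|\chi f\|_s^s.
$$
Now let $R\to\infty$. Then $g\to0$ and $\chi f\to f$ in $L^s$, and with \eqref{ineq} we obtain
$$
\mu\|f\|_s^s\leq Q(f)\leq\mu\|f\|_s^2.
$$
As $0<\|f\|_s\leq1$ and $s<2$, this forces $\|f\|_s=1$ and $Q(f)=\mu$.
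\end{proof}

\noindent{\em Proof of Theorem~\ref{main}:}
By Lemmas~\ref{nonvanishing} and \ref{attained} there is $f\in L^s$ with $\|f\|_s=1$ and $Q(f)=\mu$. For every $h\in L^s$, the function $t\mapsto Q(f+th)-\mu\|f+th\|_s^2$ has a maximum at $t=0$ by \eqref{ineq}. Its derivative there is $2(h,Kf-\mu|f|^{s-2}f)$, where $|f|^{s-2}f$ is read as $0$ on $\{f=0\}$. Hence
$$
Kf=\mu|f|^{s-2}f.
$$
Define
$$
U=\mu^{-\frac p{p-1}}Kf=\mu^{-\frac1{p-1}}|f|^{s-2}f\in H.
$$
Since $(s-1)p=1$ and $(s-1)q=s$, we find
$$
|U|^{p-1}U=\mu^{-\frac p{p-1}}f,\qquad\|U\|_q=\mu^{-\frac1{p-1}}.
$$
The first identity gives $K(|U|^{p-1}U)=U$, which by \eqref{J} and \eqref{K} says that $J'[U]$ vanishes on $H$. So $U\in N$, and $U$ is a critical point of $J$ on $X$ by Lemma~\ref{symmetry}(b). The second identity and Lemma~\ref{lower} show that
$$
J[U]=\min_NJ=\frac{p-1}{2(p+1)}\,\mu^{-\frac{p+1}{p-1}}.
$$
Every nontrivial solution in $X_{G_1}=H$ lies in $N$, so $U$ is a ground state on $X_{G_1}$.
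\qed

\medskip

\noindent{\bf Remark.} The argument also shows that $N$ is a natural constraint for the minimization. If $U$ is any minimizer of $J$ on $N$, then $\|U\|_q^{p-1}=1/\mu$, so equality holds throughout \eqref{pyth}. Lemma~\ref{linear}(a) gives $Z=0$, and therefore $U$ solves \eqref{eq}.

\end{document}
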